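\documentclass[reprint,amsmath,amssymb,aps,pra,twocolumn]{revtex4-2}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mana}{\mathrm{mana}}

\begin{document}
\title{A Sharp Threshold for Magic States in the Asymmetric Quantum Rabi Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bias turns the qubit of the quantum Rabi model into a source of magic. Numerical work has found this resource at the bottom of the spectrum and has linked its disappearance to the hidden symmetry of the model. We determine analytically when it survives to arbitrarily high energy. For qubit splitting $2\Delta$, bias $\epsilon$, and boson frequency $\omega$, a positive fraction of all eigenstates have a magic qubit if and only if $\pi\Delta<\omega|\sin(2\pi\epsilon/\omega)|$. We obtain this fraction in closed form and show that it does not depend on the light-matter coupling. Under the opposite strict inequality, or with any anisotropy, only finitely many eigenstates are magic. We also prove, at strong coupling, the conjecture that the $k$-th excited state loses its magic exactly at $2\epsilon/\omega=-k,\dots,k$. Finally, we bound the ground-state magic at every coupling and find the growth law of the bosonic Wigner negativity.
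\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:1}

Stabilizer operations become universal for quantum computing when they are supplied with suitable non-stabilizer, or \emph{magic}, states~\cite{Bravyi2005}. This has led to resource theories of magic for qudits~\cite{Veitch2014} and for continuous variables~\cite{Albarelli2018}, and more recently to measures for systems that combine both kinds of degrees of freedom~\cite{Crew2025,Sarkis2025}.

The asymmetric quantum Rabi model (AQRM)~\cite{Braak2011} is one of the simplest such systems. It couples a biased qubit to one bosonic mode, and superconducting circuits realize it with couplings comparable to the mode frequency~\cite{Yoshihara2017}. The bias $\epsilon$ destroys parity. When $2\epsilon$ is a multiple of the mode frequency $\omega$, a hidden symmetry takes its place~\cite{Mangazeev2021,ReyesBustos2021}, whose generator is now known in closed form~\cite{Kollar2026,Li2026}.

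Campos-Uscanga \emph{et al.}~\cite{Campos2025} computed the magic of individual AQRM eigenstates numerically. They found that the bias makes the reduced qubit magic in the low-lying states, and that both excitation and coupling deplete the resource. Their data suggested that the magic of the $k$-th excited state is suppressed at $2\epsilon/\omega=-k,\dots,k$. They also saw that the Wigner negativity of the boson follows its mean occupation.

The closest analytical work is of two kinds. First, the level shifts are known to second order in the qubit splitting~\cite{Hausinger2010}. Semple and Kollar~\cite{Semple2018} used that expansion, together with numerics, to find the strong-coupling behavior of the spin expectation values. Second, there are rigorous asymptotics for large eigenvalues, with three terms for the unbiased model~\cite{Boutet2021} and two for the biased one~\cite{Charif2023}. A second-order eigenvalue formula with bias has also been announced~\cite{Zielinski}. These works do not decide which highly excited states are magic. The question is delicate because, at generic bias, the qubit approaches a \emph{vertex} of the stabilizer octahedron. The answer then rests on the balance between two small corrections of the same order.

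In this work, we compute both corrections with a controlled remainder and without assuming that the splitting is small. They yield a sharp threshold, below which a positive and explicitly known fraction of the whole spectrum is magic. The confinement of magic to low energies seen in Ref.~\cite{Campos2025} thus holds on one side of the threshold and fails on the other. We also prove the suppression rule of that reference at strong coupling. All results are analytical.

Section~\ref{sec:2} sets up the model, and Sec.~\ref{sec:3} the quantifiers. Section~\ref{sec:4} presents the results, first along the spectrum and then in parameter space. We conclude in Sec.~\ref{sec:5}. The longer proofs are in the Appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymmetric Quantum Rabi model}
\label{sec:2}

With $N=a^\dagger a$ and Pauli matrices $X,Y,Z$, the family of Hamiltonians is
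\begin{multline}
H_\xi=\omega N+\Delta Z+\epsilon X\\
+g\Big[(a+a^\dagger)X+\frac{1-\xi}{1+\xi}\,i(a-a^\dagger)Y\Big].
\label{eq:H}
\end{multline}
Here $g,\Delta>0$, $\epsilon\in\mathbb{R}$, and $\xi\in[0,1]$ interpolates between the Jaynes-Cummings ($\xi=0$) and Rabi ($\xi=1$) interactions. Our $g$ is $1+\xi$ times the coupling in Eq.~(1) of Ref.~\cite{Campos2025}. We write $H=H_1$ and set $\omega=1$ unless it is displayed. The levels are $E_0\le E_1\le\cdots$.

Let $P=(-1)^N$. The unitary $ZP$ reverses the signs of $\epsilon$ and $\av{X}$ and preserves $\av{Z}$. We call it the mirror map.

For $m\geq1$, the operator $H_\xi^m-N^m$ has degree less than $2m$ in $a,a^\dagger$, so $N^m$ is bounded relative to $H_\xi^m$. Hence the eigenfunctions are Schwartz functions. By interpolation, a normalized eigenvector $\psi$ with energy $E\ge1$ obeys
\begin{equation}
\|A\psi\|\le CE^{r/2},\qquad \|(N-E)\psi\|\le CE^{1/2},
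\label{eq:moments}
\end{equation}
for any fixed polynomial $A$ of degree $r$. Throughout, $C$ denotes a constant that may depend on the parameters held fixed.

For $\xi=1$ we use the polaron frame. Let $D(\alpha)=e^{\alpha a^\dagger-\bar\alpha a}$ and $X\ket{\pm}=\pm\ket{\pm}$, and write
\begin{equation}
\psi=D(-g)u\otimes\ket{+}+D(g)v\otimes\ket{-}.
\label{eq:polaron}
\end{equation}
Then $H+g^2$ acts on $(u,v)$ as
\begin{equation}
K=\begin{pmatrix}N+\epsilon&\Delta D\\ \Delta D^\dagger&N-\epsilon\end{pmatrix},\qquad D\equiv D(2g).
\label{eq:K}
\end{equation}
Its diagonal consists of two ladders $n+\sigma\epsilon$, with $n\in\mathbb{N}_0$ and $\sigma=\pm1$.

The ladders overlap when $2\epsilon=\ell$ is a non-negative integer; negative integers follow by the mirror map. There is then an operator $\mathcal{J}=PQ$ with the following properties (Theorem 2.1 of Ref.~\cite{ReyesBustos2021} and Sec.~3 of Ref.~\cite{Kollar2026}).
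\begin{enumerate}
\item[(J1)] $Q$ is a $2\times2$ matrix of polynomials of degree at most $\ell$ in $a,a^\dagger$. Their coefficients are real polynomials in $g$ and $\Delta$.
\item[(J2)] In the basis $\ket{\pm}$, the only terms of degree $\ell$ are the off-diagonal ones, $(2ga)^\ell$ and $(2ga^\dagger)^\ell$ up to signs.
\item[(J3)] $\mathcal{J}$ is symmetric and commutes with $H$, and $\mathcal{J}^2=\Lambda(H)$ for a polynomial $\Lambda$ of degree $\ell$.
\end{enumerate}
Since $\mathcal{J}^2=Q^\dagger Q$, the leading coefficient of $\Lambda$ is $(2g)^{2\ell}$.

The matrix of $H_\xi$ is real, and we always choose real eigenvectors. When $\mathcal{J}$ exists, we choose them to be eigenvectors of $\mathcal{J}$ as well. These conventions matter only at exact level crossings.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Measures of non-stabilizerness}
\label{sec:3}

A real eigenvector has $\av{Y}=0$, so its reduced qubit state is fixed by $s_x=\av{X}$ and $s_z=\av{Z}$. That state lies outside the stabilizer octahedron exactly when
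\begin{equation}
\mu\equiv|s_x|+|s_z|-1>0,
\end{equation}
and we then call the eigenstate magic.

Both qubit quantifiers used in Ref.~\cite{Campos2025} are functions of $\mu$. The Dai-Fu-Luo witness~\cite{Dai2022} is $\mathcal{M}=2+\mu$. The discrete Wigner function~\cite{Wootters1987} takes the values $(1\pm s_x\pm s_z)/4$, so
\begin{equation}
\mana=\log_2\Big[1+\tfrac12\max(\mu,0)\Big].
\end{equation}
The $\ket{H}$ states attain the maximum, $\mu=\sqrt2-1$. The sign of $\mu$ has an operational meaning: every state with $\mu>0$ can be distilled to $\ket{H}$ by ideal stabilizer operations~\cite{Reichardt2005}.

For the boson we use the Wigner logarithmic negativity~\cite{Albarelli2018},
\begin{equation}
\mana_{\rm bos}(\rho)=\log_2\|W_\rho\|_1 .
\end{equation}
Here $W_\rho(q,p)$ has unit integral, $q=(a+a^\dagger)/\sqrt2$, and $p=i(a^\dagger-a)/\sqrt2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
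\section{Magic resource in the spectrum of the AQRM}
\label{sec:4}

\subsection{Qubit Bloch vector at high energy}

We begin with the Rabi interaction away from the hidden symmetry. Define
\begin{equation}
\theta=2\pi\epsilon,\qquad x_n=4g\sqrt{n+\tfrac12},\qquad y_n=\sin 2x_n .
\end{equation}

\begin{result}\label{res:1}
Let $\xi=1$ and $2\epsilon\notin\mathbb{Z}$, and fix any $g,\Delta>0$. Apart from finitely many levels, the spectrum consists of simple eigenvalues $E_{n,\sigma}$, one for each large $n$ and each $\sigma=\pm1$. Up to errors $O(n^{-3/4})$,
\begin{align}
E_{n,\sigma}&=n-g^2+\sigma\epsilon+\sigma\Delta^2\,\frac{\cos\theta+y_n}{x_n\sin\theta},\label{eq:E}\\
s_x&=\sigma\Big[1-2\pi\Delta^2\,\frac{1+y_n\cos\theta}{x_n\sin^2\theta}\Big],\label{eq:sx}\\
s_z&=2\sigma\Delta\,\frac{\cos\theta+y_n}{x_n\sin\theta}.\label{eq:sz}
\end{align}
\end{result}

The proof is in Apps.~\ref{app:A} and~\ref{app:B}. The small parameter is the overlap between nearby rungs of the two ladders, which decays as $n^{-1/4}$. Equation~(\ref{eq:E}) may overlap with the announcement in Ref.~\cite{Zielinski}, and we claim no priority for it. What we need are Eqs.~(\ref{eq:sx}) and~(\ref{eq:sz}).

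They describe two competing effects. The Bloch vector tilts away from the $x$ axis by an amount linear in $\Delta$, which creates magic. Entanglement with the boson shortens it by an amount quadratic in $\Delta$, which removes magic. Both effects scale as $1/x_n$, so neither takes over as the energy grows. With
\begin{equation}
\kappa=\frac{\pi\Delta}{|\sin\theta|},\qquad h(y)=|\cos\theta+y|-\kappa\,(1+y\cos\theta),
\end{equation}
both ladders give
\begin{equation}
\mu_{n,\sigma}=\frac{2\Delta}{x_n|\sin\theta|}\,h(y_n)+O(n^{-3/4}).
\label{eq:mu}
\end{equation}

\subsection{Threshold for the qubit magic resource}

Let $\mu_k$ be the value of $\mu$ in the $k$-th eigenstate. The fraction of magic eigenstates is
\begin{equation}
f=\lim_{M\to\infty}\frac1M\,\#\{k<M:\ \mu_k>0\}.
\end{equation}
Our main result determines it for the whole family~(\ref{eq:H}).

\begin{result}\label{res:2}
Let $g,\Delta>0$.

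(i) If $\xi=1$ and $\pi\Delta<\omega|\sin(2\pi\epsilon/\omega)|$, then
\begin{equation}
f=\frac2\pi\arctan\sqrt{\frac{\omega^2}{\pi^2\Delta^2}-\frac{1}{\sin^2(2\pi\epsilon/\omega)}}\;>0 .
\label{eq:f}
\end{equation}

(ii) If $\xi=1$ and $\pi\Delta=\omega|\sin(2\pi\epsilon/\omega)|$, then $f=0$.

(iii) In every other case, only finitely many eigenstates are magic.
\end{result}

To prove this, first take $\xi=1$ and $\sin\theta\ne0$, and put $c=\cos\theta$. The map $y\mapsto(y+c)/(1+cy)$ is an increasing bijection of $[-1,1]$. The function $h(y)$ is positive exactly when the modulus of this map exceeds $\kappa$.

If $\kappa>1$, then $h$ has a negative maximum on $[-1,1]$. Equation~(\ref{eq:mu}) gives $\mu_{n,\sigma}<0$ for all large $n$.

If $\kappa\le1$, then $h$ has two zeros, and $h(y)>0$ exactly when
\begin{equation}
y>t_-\quad\text{or}\quad y<-t_+,\qquad t_\pm=\frac{\kappa\pm c}{1\pm c\kappa}.
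\end{equation}
By Fej\'er's theorem~\cite{Kuipers}, the sequence $2x_n$ is uniformly distributed modulo $2\pi$. For any $\delta>0$, the error in Eq.~(\ref{eq:mu}) can change the sign at large $n$ only where $|h(y_n)|<\delta$. The density of such $n$ tends to zero with $\delta$. Therefore
\begin{equation}
f=\frac1\pi\left(\arccos t_-+\arccos t_+\right),
\end{equation}
which vanishes at $\kappa=1$. Moreover,
\begin{equation}
\tan\Big(\frac{\arccos t_\pm}{2}\Big)=\sqrt{\frac{1-\kappa}{1+\kappa}}\sqrt{\frac{1\mp c}{1\pm c}} .
\end{equation}
The addition formula for the tangent gives $\tan(\pi f/2)=\sqrt{1-\kappa^2}/(\kappa|\sin\theta|)$, which is Eq.~(\ref{eq:f}).

Two cases remain. For $\xi=1$ and $2\epsilon\in\mathbb{Z}$, App.~\ref{app:C} shows that the hidden symmetry forces $s_x,s_z\to0$ at high energy. For $\xi<1$, App.~\ref{app:D} shows that $s_z\to0$ while $|s_x|$ stays bounded away from one. In both cases $\mu_k<0$ for large $k$, which completes the proof.

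In the $(\epsilon,\Delta)$ plane, the region $f>0$ is a row of lobes of height $\omega/\pi$. They pinch off at the hidden-symmetry points, and $f$ rises from their boundary with a square-root onset. For example, at $\epsilon=\omega/4$ and $\Delta=\omega/(\pi\sqrt2)$, exactly half of the spectrum is magic at every $g>0$.

The coupling sets the amount of magic. Since $h$ is convex, its maximum is at $y=\pm1$, and inside a lobe
\begin{equation}
\limsup_{n\to\infty}\sqrt n\,\mu_{n,\sigma}=\frac{\Delta\,(|\sin\theta|-\pi\Delta)}{2g\,(1-|\cos\theta|)} .
\end{equation}

The energy scans of Ref.~\cite{Campos2025} were made at resonance, $\Delta=\omega/2$, which lies above every lobe. Result~\ref{res:2} proves that the loss of magic seen there persists through the whole upper spectrum, for every bias, coupling, and anisotropy. It also shows that this behavior can reverse once the qubit frequency $2\Delta$ drops below $2\omega/\pi$.

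\subsection{Bosonic magic resource over the spectrum}

The boson has no corresponding threshold. Let $\rho_{n,\sigma}$ be its reduced state in the level $E_{n,\sigma}$.

\begin{result}\label{res:3}
Under the hypotheses of Result~\ref{res:1},
\begin{align}
\mana_{\rm bos}(\rho_{n,\sigma})&=\mana_{\rm bos}(\ket n\bra n)+O(n^{-1/2}\ln^2n)\nonumber\\
&=\tfrac12\log_2 n+O(1).
\end{align}
\end{result}

The proof is in App.~\ref{app:E}. By Eq.~(\ref{eq:moments}), the mean boson number is $n+O(\sqrt n)$. This turns the correlation between negativity and occupation observed in Ref.~\cite{Campos2025} into a quantitative law.

\subsection{The magic resource in parameter space}

We now fix the level and increase the coupling.

\begin{result}\label{res:4}
Let $\xi=1$, fix $\Delta>0$, $\epsilon$, and $k\geq0$, and let $g\to\infty$.

(i) If $2\epsilon/\omega\in\{-k,\dots,k\}$, then $\mu_k=-1+O(g^{-1})$. The mana is exactly zero for all large $g$.

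(ii) For every other bias,
\begin{equation}
\mu_k=\frac{\Delta\,\omega}{2g^2}+O(g^{-4}).
\label{eq:strong}
\end{equation}
The mana is strictly positive for all large $g$.
\end{result}

The proof is in App.~\ref{app:C}. It establishes the rule proposed in Ref.~\cite{Campos2025} and shows that its list of biases is complete. The limiting spin values and the leading term of Eq.~(\ref{eq:strong}) agree with the expansion in $\Delta$ of Ref.~\cite{Semple2018}. The new element is that they hold at any fixed $\Delta$. This is not automatic in case (i), where the paired levels are nearly degenerate and a small higher-order shift between the ladders could localize them. The hidden symmetry rules this out.

The restriction to large $g$ is necessary. At $g=0$, $\epsilon\neq0$, and $2\sqrt{\epsilon^2+\Delta^2}\notin\mathbb{Z}$, every level is simple and has $\mu=(|\epsilon|+\Delta)/\sqrt{\epsilon^2+\Delta^2}-1>0$. By continuity, each level stays magic at small $g$, even if $2\epsilon\in\mathbb{Z}$.

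For the ground state there is also a bound that needs no limit.

\begin{result}\label{res:5}
Let $\xi=1$, $b=|\epsilon|+2g^2/\omega$, and $\delta_0=\sqrt{b^2+\Delta^2}-b$. If $2|\epsilon|+\delta_0\ge\Delta$, then
\begin{equation}
\mu_0\ge\frac{\delta_0\,(2|\epsilon|+\delta_0-\Delta)}{\Delta\,(|\epsilon|+\delta_0)} .
\label{eq:ground}
\end{equation}
In particular, for $|\epsilon|\ge\Delta/2$ the ground state is magic at every coupling.
\end{result}

To see this, take $\epsilon\ge0$ and write the lowest eigenvalue of $K$ as $-\epsilon-\delta$. On the trial space spanned by $D(g)\ket0\otimes\ket{\pm}$, the operator $H+g^2$ has diagonal entries $4g^2+\epsilon$ and $-\epsilon$, and off-diagonal entries $\Delta$. The variational principle gives $\delta\ge\delta_0$. The eigenvalue equations are
\begin{equation*}
(N+2\epsilon+\delta)u=-\Delta Dv,\qquad (N+\delta)v=-\Delta D^\dagger u .
\end{equation*}
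Put $w=\|u\|^2$, and note that $s_z=2\bra uD\ket v$. Taking inner products with $u$ and $v$ gives
\begin{equation*}
\tfrac12\Delta|s_z|\ge(2\epsilon+\delta)w,\qquad \tfrac12\Delta|s_z|\ge\delta(1-w).
\end{equation*}
Eliminating $w$ yields $|s_z|\ge\delta(2\epsilon+\delta)/[\Delta(\epsilon+\delta)]$. Also,
\begin{equation*}
\mu_0\ge|s_z|-2w\ge|s_z|\Big(1-\frac{\Delta}{2\epsilon+\delta}\Big).
\end{equation*}
Together these give Eq.~(\ref{eq:ground}) with $\delta$ in place of $\delta_0$. That expression increases with $\delta$ for $\delta\geq\delta_0$, which proves the claim.

The bound is an equality at $g=0$. At $|\epsilon|=\Delta$ it reads $\mu_0\ge\delta_0/\Delta$, which tends to the $\ket H$-state value as $g^2/(\omega\Delta)\to0$. A large ratio $g/\omega$ is therefore compatible with nearly maximal magic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and Conclusions}
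\label{sec:5}

We have found the fraction of magic eigenstates for every member of the anisotropic AQRM family. It is positive only for the Rabi interaction with $\pi\Delta<\omega|\sin(2\pi\epsilon/\omega)|$, where it is given by Eq.~(\ref{eq:f}). In that region, the coupling and the excitation number reduce the amount of magic, but the proportion of states that carry it is fixed by $\Delta/\omega$ and $\epsilon/\omega$ alone. The hidden symmetry acts against the resource in both limits studied here, driving the qubit of the paired levels toward the maximally mixed state.

These results have limitations. The magic at high energy is of order $n^{-1/2}$, so distilling it would be costly, and the ground state remains the better source. The error constants in Results~\ref{res:1}--\ref{res:4} are not explicit, and they are not claimed to be uniform as $g\to0$ or as $2\epsilon/\omega$ approaches an integer. On the threshold itself we prove $f=0$, but we do not decide whether the number of magic eigenstates is finite. That question requires the next order in Eq.~(\ref{eq:mu}).

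\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Expansion around an isolated rung}
\label{app:A}

One lemma covers both high energy and strong coupling. Its proof is a weighted form of the standard Feshbach-Schur reduction. For a rung $n$, define
\begin{gather}
R=(1+|N-n|)^{-1},\qquad A=R^{1/2}DR^{1/2},\nonumber\\
\eta_n=\|A\|,\qquad \Sigma_n(\nu)=\sum_{m\ge0}\frac{|\bra nD\ket m|^2}{n+\nu-m}.
\end{gather}
The sum $\Sigma_n$ is the second-order shift of Refs.~\cite{Hausinger2010,Semple2018}.

\begin{lemma}\label{lem:1}
Let $\nu=2\sigma\epsilon$, and suppose that $\mathrm{dist}(n+\nu,\mathbb{N}_0)\ge d$ with $0<d\le1$. If $\eta_n$ is small enough, then $K$ has exactly one eigenvalue $\lambda$ with $|\lambda-n-\sigma\epsilon|<d/4$. It is simple, and
\begin{align}
\lambda&=n+\sigma\epsilon+\Delta^2\Sigma_n(\nu)+O(\eta_n^4),\nonumber\\
s_x&=\sigma\,[1+2\Delta^2\Sigma_n'(\nu)]+O(\eta_n^4),\label{eq:lem}\\
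s_z&=2\Delta\Sigma_n(\nu)+O(\eta_n^4).\nonumber
\end{align}
For $\sigma=+1$, the eigenvector with $\langle n|u\rangle=1$ obeys $\|u-\ket n\|=O(\eta_n^2)$ and $\|v\|=O(\eta_n)$. The smallness condition and all constants depend only on $d$, $\epsilon$, and $\Delta$.
\end{lemma}

\emph{Proof.} By the mirror map we may take $\sigma=+1$. Let $\nu$ and $\Delta$ range over complex discs of radii $d/4$ and $1$ around their given values. Put $\lambda=n+\epsilon+z$ with $|z|\le d/2$. The eigenvalue equations are
\begin{equation*}
(n+z-N)u=\Delta Dv,\qquad (n+\nu+z-N)v=\Delta D^\dagger u .
\end{equation*}
Consider the diagonal operators
\begin{align*}
\gamma&=R^{-1}(n+\nu+z-N)^{-1},\\
\gamma_\perp&=R^{-1}(n+z-N)^{-1}(1-\ket n\bra n).
\end{align*}
The denominators of $\gamma$ have modulus at least $d/4$, and those of $\gamma_\perp$ at least $1/2$. Both operators are holomorphic and bounded uniformly in $n$.

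Write $u=R^{1/2}\phi$. Then $v=\Delta R^{1/2}\gamma A^\dagger\phi$, and the first equation becomes
\begin{equation}
(n+z-N)R\,\phi=\Delta^2T\phi,\qquad T=A\gamma A^\dagger,
\label{eq:reduced}
\end{equation}
with $\|T\|\le C\eta_n^2$. Its components orthogonal to $\ket n$ give
\begin{equation*}
\phi=\langle n|\phi\rangle\,(1-\Delta^2\gamma_\perp T)^{-1}\ket n .
\end{equation*}
An eigenvector therefore has $\langle n|\phi\rangle\ne0$, is unique up to a factor, and obeys the stated norm bounds. The remaining component gives
\begin{equation*}
z=\Phi(z)\equiv\Delta^2\bra nT(1-\Delta^2\gamma_\perp T)^{-1}\ket n .
\end{equation*}
Conversely, each solution $z$ yields an eigenvector through the same formulas.

The function $\Phi$ is holomorphic and $O(\eta_n^2)$. By Rouch\'e's theorem, there is exactly one solution with $|z|<d/4$. It is $O(\eta_n^2)$ and holomorphic in $(\nu,\Delta)$. Cauchy's estimate gives $\Phi(z)-\Phi(0)=O(\eta_n^4)$ at this solution, and $\Phi(0)=\Delta^2\Sigma_n(\nu)+O(\eta_n^4)$. This proves the first line of Eq.~(\ref{eq:lem}) uniformly on the discs.

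Cauchy's estimate then gives the same error for the derivatives in $\epsilon$ and $\Delta$ at the centers of the discs. The Hellmann-Feynman identities $s_x=\partial_\epsilon\lambda$ and $s_z=\partial_\Delta\lambda$ give the other two lines. \hfill$\square$

We also need a bound that does not assume isolation. Take any normalized eigenvector of $K$, and let $n\in\mathbb{N}_0$ be nearest to its eigenvalue. The eigenvalue equations give
\begin{equation}
\|(N-n)u\|+\|(N-n)v\|\le C .
\label{eq:width}
\end{equation}
Consequently,
\begin{equation}
|s_z|\le2\eta_n\|R^{-1/2}u\|\,\|R^{-1/2}v\|\le C\eta_n .
\label{eq:szbound}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{High-energy estimates}
\label{app:B}

Here $g$ is fixed and $n\to\infty$.

\subsection{Overlap of the two ladders}

We show that
\begin{equation}
\eta_n\le Cn^{-1/4}\ln n .
\label{eq:eta}
\end{equation}
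Let $I=\{m\in\mathbb{N}_0:|m-n|\le g\sqrt n/2\}$, fix $j\in I$, and put $f_m=\bra mD\ket j\in\mathbb{R}$. Since $DND^\dagger=(a^\dagger-2g)(a-2g)$,
\begin{equation*}
f_{m+1}=\tau_mf_m-\sqrt{\frac{m}{m+1}}\,f_{m-1},\qquad \tau_m=\frac{m+4g^2-j}{2g\sqrt{m+1}} .
\end{equation*}
For $m\in I$ and large $n$, we have $|\tau_m|\le1$ and $\tau_{m+1}-\tau_m=O(n^{-1/2})$.

We use the usual approximate invariant of a three-term recurrence,
\begin{equation*}
e_m=f_m^2+f_{m-1}^2-\tau_mf_mf_{m-1}.
\end{equation*}
It lies between $\frac12$ and $\frac32$ times $f_m^2+f_{m-1}^2$. The form $x^2+y^2-\tau xy$ is invariant under $(x,y)\mapsto(\tau x-y,x)$, so $e_{m+1}=[1+O(n^{-1/2})]\,e_m$. As $|I|$ is of order $\sqrt n$, all $e_m$ with $m\in I$ agree up to a bounded factor. Their sum is at most $3$ by unitarity. Hence
\begin{equation*}
|\bra mD\ket j|\le Cn^{-1/4}\qquad(m,j\in I).
\end{equation*}
The $I\times I$ block of $A$ thus has Hilbert-Schmidt norm at most
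\begin{equation*}
Cn^{-1/4}\sum_{m\in I}(1+|m-n|)^{-1}\le Cn^{-1/4}\ln n .
\end{equation*}
Outside $I$ we have $R^{1/2}\le Cn^{-1/4}$, which bounds the other blocks. This proves Eq.~(\ref{eq:eta}).

\subsection{The second-order sum}

The composition law of displacement operators gives
\begin{multline*}
\sum_m|\bra nD\ket m|^2e^{-it(m-n)}=\bra nD(2g)D(-2ge^{-it})\ket n\\
=e^{-4ig^2\sin t}\,e^{-r/2}L_n(r),
\end{multline*}
where $r=16g^2\sin^2(t/2)$ and $L_n$ is a Laguerre polynomial. For integer $j$ and complex $\nu\notin\mathbb{Z}$,
\begin{equation*}
\frac1{\nu-j}=\frac{1}{2\sin\pi\nu}\int_0^{2\pi}e^{i\nu(t-\pi)}e^{-ijt}\,dt .
\end{equation*}
Combining the two and folding $t\mapsto2\pi-t$, we obtain
\begin{gather}
\Sigma_n(\nu)=\frac1{\sin\pi\nu}\int_0^\pi\varphi(t)\,e^{-r/2}L_n(r)\,dt,\label{eq:int}\\
\varphi(t)=\cos[\nu(\pi-t)+4g^2\sin t].\nonumber
\end{gather}

The Hilb-type formula (Theorem 8.22.4 of Ref.~\cite{Szego}) states that, uniformly for $r\ge0$ in a bounded interval,
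\begin{equation*}
e^{-r/2}L_n(r)=J_0\Big(2\sqrt{(n+\tfrac12)r}\Big)+O(n^{-3/4}).
\end{equation*}
Here the argument of the Bessel function is $2x_n\zeta$, with $\zeta=\sin(t/2)$. Decompose
\begin{gather*}
\varphi(t)=\varphi_0+\varphi_1\cos t+\chi(t)\sin t,\\
\varphi_0+\varphi_1=\cos\pi\nu,\qquad\varphi_0-\varphi_1=1 .
\end{gather*}
The constants match $\varphi$ at both endpoints, so $\chi$ is smooth on $[0,\pi]$. Neumann's addition theorem and the large-argument form of $J_m$~\cite{Watson} give, for $m=0,1$,
\begin{multline*}
\int_0^\pi\cos(mt)J_0(2x\zeta)\,dt=\pi J_m(x)^2\\
=\frac{1+(-1)^m\sin2x}{x}+O(x^{-2}).
\end{multline*}
For the term with $\chi$, use
\begin{equation*}
J_0(2x\zeta)\sin t=\frac2x\,\frac{d}{dt}\big[\zeta J_1(2x\zeta)\big],\qquad|\zeta J_1(2x\zeta)|\le Cx^{-1/2}.
\end{equation*}
One integration by parts shows that it contributes $O(x^{-3/2})$. Therefore
\begin{equation}
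\Sigma_n(\nu)=\frac{\cos\pi\nu+y_n}{x_n\sin\pi\nu}+O(n^{-3/4}),
\label{eq:Sigma}
\end{equation}
uniformly on compact subsets of $\mathbb{C}\setminus\mathbb{Z}$. By Cauchy's estimate we may differentiate:
\begin{equation}
\Sigma_n'(\nu)=-\pi\,\frac{1+y_n\cos\pi\nu}{x_n\sin^2\pi\nu}+O(n^{-3/4}).
\label{eq:Sigmap}
\end{equation}

\subsection{Proof of Result~\ref{res:1}}

Apply Lemma~\ref{lem:1} with $d=\mathrm{dist}(2\epsilon,\mathbb{Z})$. By Eq.~(\ref{eq:eta}), $\eta_n^4=O(n^{-1}\ln^4n)$. Equations~(\ref{eq:Sigma}) and~(\ref{eq:Sigmap}) then give Eqs.~(\ref{eq:E})--(\ref{eq:sz}). The intervals of radius $d/4$ around the rungs are disjoint, so these eigenvalues are distinct.

It remains to exclude other large eigenvalues. Let $\lambda$ be at distance at least $d/4$ from every rung, and let $n$ be the nearest integer. Both operators $\gamma_\pm=R^{-1}(\lambda\mp\epsilon-N)^{-1}$ are uniformly bounded. The eigenvalue equations reduce to $\phi=\Delta^2\gamma_+A\gamma_-A^\dagger\phi$. For large $n$ this forces $\phi=0$, and hence $u=v=0$. \hfill$\square$

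%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hidden symmetry and strong coupling}
\label{app:C}

\subsection{High energy at integer $2\epsilon$}

Let $2\epsilon=\ell\geq0$ and $\mathcal{J}\psi=j\psi$. By (J3), $j^2=\Lambda(E)\ge E^\ell/C$ for large $E$. By (J2), the anticommutator $\{X,\mathcal{J}\}$ is $P$ times a polynomial of degree at most $\ell-1$, and it vanishes for $\ell=0$. Equation~(\ref{eq:moments}) then gives
\begin{equation*}
2|j|\,|s_x|=|\av{\{X,\mathcal{J}\}}|\le CE^{(\ell-1)/2},
\end{equation*}
so $s_x=O(E^{-1/2})$. Equations~(\ref{eq:szbound}) and~(\ref{eq:eta}) give $s_z=O(E^{-1/4}\ln E)$. Thus $\mu\to-1$, as used in Result~\ref{res:2}.

\subsection{Unpaired levels at strong coupling}

From now on $n$ and $k$ are fixed and $g\to\infty$. The operators $R^{1/2}a$ and $aR^{1/2}$ are bounded, and $[a,D]=2gD$. Hence
\begin{equation}
\eta_n\le C/g .
\label{eq:etag}
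\end{equation}
As a quadratic form, the off-diagonal part of $K$ is bounded in modulus by $\Delta\eta_0(1+N)$. By the min-max principle, $E_k+g^2$ converges to the $k$-th element of the ordered list of rungs $n\pm\epsilon$ (see also Ref.~\cite{Hiroshima2024}).

If $2\epsilon\notin\mathbb{Z}$, all rungs are distinct. If $2|\epsilon|=\ell\in\mathbb{N}_0$, the lowest $\ell$ are unpaired and all the others are doubled. The $k$-th rung is therefore paired exactly when $2\epsilon\in\{-k,\dots,k\}$. Otherwise Lemma~\ref{lem:1} applies, with error $O(g^{-4})$.

To evaluate $\Sigma_n$, regard $|\bra nD\ket m|^2$ as a probability distribution for $m$. The variable $M=m-n-4g^2$ is distributed as the observable $N-n-2g(a+a^\dagger)$ in the state $\ket n$. Thus $\mathbb{E}M=0$, $\mathbb{E}M^2=O(g^2)$, and $\mathbb{E}M^4=O(g^4)$. With $L=4g^2-\nu$,
\begin{equation*}
\Sigma_n=-\mathbb{E}\frac1{L+M}=-\frac1L-\frac1{L^2}\,\mathbb{E}\frac{M^2}{L+M}.
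\end{equation*}
In the last term, the region $|M|\le|L|/2$ contributes $O(\mathbb{E}M^2/|L|^3)$. Elsewhere $|L+M|\ge d/2$ on the disc of Lemma~\ref{lem:1}, so the contribution is $O(\mathbb{E}M^4/|L|^4)$. Both are $O(g^{-4})$.

Hence $\Sigma_n=-1/(4g^2)+O(g^{-4})$ uniformly on the disc, and $\Sigma_n'=O(g^{-4})$. We conclude that
\begin{equation}
s_x=\sigma+O(g^{-4}),\qquad s_z=-\frac{\Delta}{2g^2}+O(g^{-4}),
\label{eq:unpaired}
\end{equation}
which proves Result~\ref{res:4}(ii).

\subsection{Paired levels at strong coupling}

Let $2\epsilon=\ell$ with $0\le\ell\le k$. Equations~(\ref{eq:szbound}) and~(\ref{eq:etag}) give $s_z=O(g^{-1})$, so it suffices to show $s_x=O(g^{-2})$. We write $O(g^{-\infty})$ for a quantity smaller than every inverse power of $g$.

In the position representation of the original frame, $H+g^2=-\frac12\partial_q^2+U(q)$, with
\begin{equation*}
U(q)=\tfrac12(q+\sqrt2gX)^2-\tfrac12+\epsilon X+\Delta Z .
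\end{equation*}
Let $S(q)$ be a fixed smooth odd function with $|S|\le1$ and $S=\mathrm{sgn}\,q$ for $|q|\ge1$. Consider any level $i\le k$, with eigenvector $\psi_i$. Its eigenvalue $\lambda_i=E_i+g^2$ stays bounded, so $\av{(q+\sqrt2gX)^2}_i\le C$. Now $X+S$ vanishes unless $Xq>-1$, and there $|q+\sqrt2gX|\geq\sqrt2g-1$. Hence
\begin{equation}
\av{X}_i+\av{S}_i=O(g^{-2}).
\label{eq:XS}
\end{equation}

Next we use a standard Agmon-type localization estimate. For $|q|\le2$ and large $g$, we have $U-\lambda_i\ge g^2/2$. For a real smooth cutoff $\chi$ supported in $(-2,2)$, testing the eigenvalue equation against $\chi^2\psi_i$ gives
\begin{equation*}
\|(\chi\psi_i)'\|^2+g^2\|\chi\psi_i\|^2\le\|\chi'\psi_i\|^2 .
\end{equation*}
Apply this to any finite chain of cutoffs, each equal to one on $[-1,1]$ and on the support of the next. Each step gains a factor $C/g$, so $\psi_i$ and $\psi_i'$ are $O(g^{-\infty})$ in $L^2(-1,1)$. The equation $\psi_i''=2(U-\lambda_i)\psi_i$ extends this to every derivative.

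Since $S$ is odd, $\{S,\mathcal{J}\}=P[Q,S]$. By (J1), $[Q,S]$ is a differential operator whose coefficients are supported in $[-1,1]$ and grow at most polynomially in $g$. With $\mathcal{J}\psi_i=j_i\psi_i$, it follows that
\begin{equation}
j_i\av{S}_i=O(g^{-\infty})\qquad(i\le k).
\label{eq:jS}
\end{equation}

For the unpaired levels $i<\ell$, Eqs.~(\ref{eq:unpaired}) and~(\ref{eq:XS}) give $|\av S_i|\to1$. Hence $\Lambda(E_i)=j_i^2=O(g^{-\infty})$. This accounts for the closeness of these levels to the zeros of $\Lambda$, which was observed numerically in Ref.~\cite{ReyesBustos2021}. The polynomial
\begin{equation*}
\Lambda(E)-(2g)^{2\ell}\prod_{i<\ell}(E-E_i)
\end{equation*}
has degree less than $\ell$. It is $O(g^{-\infty})$ at the $\ell$ points $E_i$, whose spacings tend to one. By Lagrange interpolation it is also $O(g^{-\infty})$ at $E_k$, which lies at a bounded distance from them.

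Because $k\ge\ell$, we have $E_k-E_i\ge1-o(1)$ for all $i<\ell$. Thus $j_k^2=\Lambda(E_k)\ge1/2$ for large $g$. Equation~(\ref{eq:jS}) gives $\av S_k=O(g^{-\infty})$, and Eq.~(\ref{eq:XS}) gives $s_x=O(g^{-2})$. This proves Result~\ref{res:4}(i). \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Anisotropic interaction}
\label{app:D}

For $\xi<1$, write
\begin{equation*}
H_\xi=\tfrac12(q^2+p^2-1)+(\alpha q+\epsilon)X+\beta pY+\Delta Z,
\end{equation*}
where $\alpha=\sqrt2g$ and $\beta=-\alpha(1-\xi)/(1+\xi)$ are both nonzero. Up to terms of degree at most one in $q,p$,
\begin{align*}
i[H_\xi,pX]&\simeq2\beta p^2Z,\\
i[H_\xi,qY]&\simeq-2\alpha q^2Z,\\
i[H_\xi,\{q,p\}]&\simeq2(p^2-q^2),\\
i[H_\xi,pZ]&\simeq\alpha\{q,p\}Y-2\beta p^2X .
\end{align*}
In an eigenstate of large energy $E$, the left sides have zero expectation. By Eq.~(\ref{eq:moments}), the omitted terms have expectation $O(\sqrt E)$.

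The first two relations give $\av{(2N+1)Z}=O(\sqrt E)$. With Eq.~(\ref{eq:moments}), this yields $s_z=O(E^{-1/2})$. The third gives $\av{p^2}=E+O(\sqrt E)$.

Let $w=(1-|s_x|)/2$ be the weight of the less populated eigenspace of $X$. Since $Y$ exchanges the two eigenspaces, the Cauchy-Schwarz inequality and Eq.~(\ref{eq:moments}) give
\begin{equation*}
|\av{p^2X}|\ge\av{p^2}-CE\sqrt w,\qquad|\av{\{q,p\}Y}|\le CE\sqrt w .
\end{equation*}
The fourth relation now implies $E\le CE\sqrt w+C\sqrt E$. Hence $w\ge w_0>0$ for all large $E$, and $\mu\le-2w_0+O(E^{-1/2})<0$. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bosonic Wigner negativity}
\label{app:E}

For an operator $B$, the Wigner transform obeys $\|W_B\|_2=(2\pi)^{-1/2}\|B\|_{\rm HS}$, as well as $qW_B=W_{\{q,B\}/2}$ and $pW_B=W_{\{p,B\}/2}$. Put $\varrho=1+(q^2+p^2)/n$. For $B=\ket{\phi_1}\bra{\phi_2}$, the Cauchy-Schwarz inequality gives
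\begin{equation}
\|W_B\|_1\le\|\varrho^{-1}\|_2\,\|\varrho W_B\|_2\le C\sqrt n\,\|\phi_1\|_*\|\phi_2\|_*,
\label{eq:L1}
\end{equation}
where $\|\phi\|_*=\|\phi\|+\|(N-n)\phi\|/n$. Here we used $\|\varrho^{-1}\|_2=\sqrt{\pi n}$ and $\|q\phi\|^2+\|p\phi\|^2\le2\|\phi\|\,\|(N+1)\phi\|$.

The mirror map acts on the boson by a reflection in phase space, so we may take $\sigma=+1$. By Eq.~(\ref{eq:polaron}), $\rho_{n,+}$ is the sum of displaced copies of $\ket u\bra u$ and $\ket v\bra v$. Displacements preserve $\|W\|_1$. For the normalized eigenvector, Lemma~\ref{lem:1} and Eqs.~(\ref{eq:width}) and~(\ref{eq:eta}) give
\begin{equation*}
\|u-\ket n\|_*=O(n^{-1/2}\ln^2n),\qquad\|v\|_*=O(n^{-1/4}\ln n).
\end{equation*}
Equation~(\ref{eq:L1}) and the triangle inequality then yield
\begin{equation*}
\|W_{\rho_{n,+}}\|_1=\|W_{\ket n\bra n}\|_1+O(\ln^2n).
\end{equation*}
Finally, $\|W_{\ket n\bra n}\|_1=\frac12\int_0^\infty e^{-r/2}|L_n(r)|\,dr$ lies between two positive multiples of $\sqrt n$ (Lemma 1 of Ref.~\cite{Markett1982}). Taking logarithms proves Result~\ref{res:3}. \hfill$\square$

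%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
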